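\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{knownlemma}{Lemma}
\renewcommand{\theknownlemma}{\Alph{knownlemma}}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbrn}{\mathbb{R}^n}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\yyy}{\vec{\boldsymbol{y}}}
\newcommand{\Om}{\Omega}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\begin{document}

\title[Maximal rough singular integrals]{A short proof of the multilinear estimates for maximal rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, 42B25}
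\keywords{Multilinear singular integrals, rough kernels, maximal truncations, shifted square functions}

\begin{abstract}
We give a short proof of Park's $L^{p_1}\times\cdots\times L^{p_m}\to L^p$ estimate for maximal truncations of $m$-linear homogeneous singular integrals with $\Om\in L^q(\bbs^{mn-1})$, $q>1$, in its full range of exponents. The cases $p>1$ and $p\le 1$ are handled together. H\"older's inequality reduces the problem to linear estimates, and the required decay comes from Plancherel's theorem in one of the $m$ variables. No wavelets, multilinear Calder\'on--Zygmund theory, or multilinear interpolation are used.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\ge1$ and $m\ge2$, and let $\Om\in L^1(\bbs^{mn-1})$ satisfy
\begin{equation}\label{meanzero}
\int_{\bbs^{mn-1}}\Om\,d\sigma=0,
\end{equation}
where $\sigma$ is surface measure. For nonzero $\yyy=(y_1,\dots,y_m)\in(\bbrn)^m$ put $K(\yyy):=\Om(\yyy/|\yyy|)\,|\yyy|^{-mn}$. The subject of this note is the maximal operator
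$$
\LL_\Om^*(f_1,\dots,f_m)(x):=\sup_{\epsilon>0}\bigg|\int_{|\yyy|>\epsilon}K(\yyy)\prod_{j=1}^m f_j(x-y_j)\,d\yyy\,\bigg|,
$$
acting on Schwartz functions on $\bbrn$. It dominates the principal value operator $\LL_\Om$, obtained by letting $\epsilon\to0$ in the integral.

For kernels with some regularity, bounds for $\LL_\Om$ go back to Coifman and Meyer \cite{CM75} and to Grafakos and Torres \cite{GT}. Grafakos, He, and Honz\'ik \cite{GHH} treated rough bilinear kernels by expanding the multiplier in wavelets. After the extensions in \cite{GHS,HP,GHHP1,GHHP2}, Dosidis and Slav\'ikov\'a \cite{DS} reached the optimal open range for $\Om\in L^q$, $q>1$. It consists of the exponents $1<p_1,\dots,p_m<\infty$ such that
\begin{equation}\label{range}
\sum_{j=1}^m\Big(\frac1{p_j}-\frac1{q'}\Big)_+<\frac1q,
\end{equation}
where $t_+:=\max(t,0)$ and $1/q+1/q'=1$. The first bounds for $\LL^*_\Om$ with rough $\Om$ were obtained in \cite{BH,GHHP3}, and Park then covered the whole range \eqref{range}.

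\begin{theorem}[Park \cite{Park}]\label{main}
Let $1<q,p_1,\dots,p_m<\infty$ satisfy \eqref{range}, and put $\frac1p=\frac1{p_1}+\cdots+\frac1{p_m}$. There is a constant $C$ such that
$$
\big\|\LL^*_\Om(f_1,\dots,f_m)\big\|_{L^p(\bbrn)}\le C\|\Om\|_{L^q(\bbs^{mn-1})}\prod_{j=1}^m\|f_j\|_{L^{p_j}(\bbrn)}
$$
for all $\Om\in L^q(\bbs^{mn-1})$ with \eqref{meanzero} and all Schwartz functions $f_1,\dots,f_m$.
\end{theorem}

In \cite[Theorem 1]{Park} one has $q=\frac1{1-s}$ with $0<s<1$, and the hypothesis is written $(\frac1{p_1},\dots,\frac1{p_m})\in\mathcal H^m(s)$. This means that $\sum_{j\in J}(\frac1{p_j}-s)<1-s$ for every $J\subseteq\{1,\dots,m\}$. The sum is largest for $J=\{j:\frac1{p_j}>s\}$, so that hypothesis is exactly \eqref{range}.

The proof in \cite{Park} takes three results from \cite{GHHP3}: a wavelet estimate on $L^2\times\cdots\times L^2$, a bound for a positive rough maximal operator, and a low-frequency bound based on a multilinear Cotlar inequality. It then proves estimates with slow growth in the frequency parameter. For $p>1$ these come from shifted square functions. For $p\le1$ they require an induction, each step of which uses a Calder\'on--Zygmund decomposition and multi-sublinear interpolation.

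When $m=2$, Bhojak and Shrivastava \cite{BS} have given another proof. They replace wavelets by local Fourier series, and retain bilinear Calder\'on--Zygmund theory and multilinear interpolation. Cen \cite{Cen} has shown that $\Om\in L\log L$ suffices when $p\ge1$, and that it does not when $p<1$. The recent sparse bounds for $\LL_\Om$ in \cite{CDY} and weighted bounds for $\LL_\Om^*$ in \cite{ParkW} use the earlier decay estimates as input.

Our purpose is to derive Theorem \ref{main} directly from classical linear theory. The argument rests on two observations.

The first is a substitute for Minkowski's integral inequality that remains valid for $p<1$ (Proposition \ref{holderprop}). It is proved by the splitting familiar from the elementary proof of Young's convolution inequality, and its hypothesis is \eqref{range} with equality allowed. It replaces the induction, and removes the distinction between $p>1$ and $p\le1$.

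The second is that decay is needed for only one of the $m$ functions. Take the Fourier transform in $y_1$ of a dyadic piece of $K$. Homogeneity forces this transform to decay in $L^2(dy_2\cdots dy_m)$, and Plancherel's theorem turns the decay into a linear square function estimate (Proposition \ref{decayprop}). This replaces the wavelet analysis. A further application of H\"older's inequality joins the two propositions.

The surrounding framework is borrowed. The double dyadic decomposition, the use of radial oscillation, and the passage from $|\Om|$ to a function of mean zero come from Duoandikoetxea and Rubio de Francia \cite{DR}. The paraproducts are those of Coifman and Meyer \cite{CM78}. Shifted square functions, introduced by Muscalu (see \cite{MS}), were applied to rough multilinear kernels in \cite{DS}. The way we treat maximal partial sums in the two paraproduct cases follows \cite[Section 4]{Park}, and splitting $\Om$ by size is a standard device, also used there. Apart from the linear Marcinkiewicz theorem, the only results we quote are the classical Lemmas \ref{classical} and \ref{bcp}.

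\medskip
\noindent{\bf Organization.}
Section \ref{prelim} collects the standard tools. In Section \ref{mainproof} we state Propositions \ref{holderprop} and \ref{decayprop} and deduce Theorem \ref{main} from them. The propositions are proved in Sections \ref{holderproof} and \ref{decayproof}.

\section{Preliminaries}\label{prelim}

We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$. Implicit constants may depend on $m$, $n$, the exponents, and fixed Schwartz functions. The \emph{spectrum} of $g$ is the support of $\wh g(\xi)=\int g(x)e^{-2\pi ix\cdot\xi}dx$. A \emph{bump} is a Schwartz function on $\bbrn$ with compact spectrum, and it is \emph{annular} if its spectrum omits the origin. For a bump $\varphi$ and $k\in\bbz$ we write $\varphi_k:=2^{kn}\varphi(2^k\cdot)$. Fix a radial bump $\phi$ with $\wh\phi(\xi)=1$ for $|\xi|\le1$ and $\wh\phi(\xi)=0$ for $|\xi|\ge2$. Then $\psi:=\phi-\phi_{-1}$ has spectrum in $\{\frac12\le|\xi|\le2\}$.

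\subsection{Maximal inequalities}
Let $\MM$ be the Hardy--Littlewood maximal operator and $\MM_tg:=(\MM|g|^t)^{1/t}$. We need the Fefferman--Stein inequality, Peetre's inequality, and the Littlewood--Paley description of $H^p$ (which is $L^p$ when $p>1$).

\begin{knownlemma}[{\cite{FS,Pe}; see also \cite[Section 2.2]{Gr}, \cite{Tr}}]\label{classical}
Let $0<p<\infty$.
\begin{enumerate}
\item If $0<r\le\infty$ and $0<t<\min(p,r)$, then
\begin{equation}\label{fs}
\big\|\{\MM_tg_k\}_k\big\|_{L^p(\ell^r)}\lesssim\big\|\{g_k\}_k\big\|_{L^p(\ell^r)}.
\end{equation}
\item If $t>0$ and $g$ is bounded with spectrum in $\{|\xi|\le A2^k\}$, then for all $x,z\in\bbrn$
\begin{equation}\label{peetre}
|g(x-z)|+2^{-k}|\nabla g(x-z)|\lesssim_{t,A}(1+2^k|z|)^{n/t}\MM_tg(x).
\end{equation}
\item If $g\in L^2$ has compact spectrum that omits the origin, then
\begin{equation}\label{hardy}
\Big\|\sup_{k\in\bbz}|\phi_k*g|\Big\|_p\lesssim\big\|\{\psi_k*g\}_k\big\|_{L^p(\ell^2)}.
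\end{equation}
\end{enumerate}
\end{knownlemma}

The following well-known consequence takes care of the supremum over truncations.

\begin{lemma}\label{partialsums}
Let $0<p<\infty$, and let $h_k\in L^2\cap L^\infty$ have spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$ for each $k\in\bbz$. Then
$$
\bigg\|\sup_{a\le b}\Big|\sum_{k=a}^bh_k\Big|\bigg\|_p\lesssim\big\|\{h_k\}_k\big\|_{L^p(\ell^2)}.
$$
\end{lemma}

\begin{proof}
We may assume that only finitely many $h_k$ are nonzero, and that their indices lie in one residue class modulo $5$. Put $g:=\sum_kh_k$. For $l$ in that class, $\sum_{k\le l}h_k=\phi_{l+2}*g$. Hence the supremum is at most $2\sup_l|\phi_l*g|$. Take $0<t<\min(p,2)$. By \eqref{peetre},
$$
|\psi_l*g|\le\sum_{|k-l|\le3}|\psi_l*h_k|\lesssim\sum_{|k-l|\le3}\MM_th_k,\qquad l\in\bbz.
$$
Now apply \eqref{hardy} and \eqref{fs}.
\end{proof}

\subsection{Shifted operators}
We use the vector-valued Calder\'on--Zygmund theorem in the following form.

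\begin{knownlemma}[{\cite{BCP}, \cite[Chapter V]{GR}}]\label{bcp}
Let $X$ be a finite-dimensional normed space, $\kappa\in L^1(\bbrn;X)$, and $1<r\le\infty$. Suppose that $\|\kappa*f\|_{L^r(X)}\le A\|f\|_r$ for all $f\in L^r$, and that
$$
\int_{|x|>2|w|}\|\kappa(x-w)-\kappa(x)\|_X\,dx\le A\qquad\text{for all }w\ne0.
$$
Then $\|\kappa*f\|_{L^p(X)}\le C_{n,p,r}A\|f\|_p$ for $1<p<\infty$.
\end{knownlemma}

The next lemma is also known (see \cite{MS,DS}). We do not need the sharp power of the logarithm, so its proof is brief.

\begin{lemma}\label{shift}
Let $1<p<\infty$ and let $\varphi$ be a bump. Suppose that $r=\infty$, or that $r=2$ and $\varphi$ is annular. Then, for all $z\in\bbrn$,
$$
\big\|\{\varphi_k*f(\cdot-2^{-k}z)\}_k\big\|_{L^p(\ell^r)}\lesssim\log(e+|z|)\,\|f\|_p.
$$
\end{lemma}

\begin{proof}
Restrict $k$ to a finite set and apply Lemma \ref{bcp} to the $\ell^r$-valued kernel $\kappa(x)=\{2^{kn}\varphi(2^kx-z)\}_k$. The $L^r$ bound holds uniformly in $z$: this is trivial for $r=\infty$, and follows from Plancherel's theorem for $r=2$. With $\lambda_k:=2^k|w|$, the integral in Lemma \ref{bcp} is at most $\sum_kI_k$, where
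$$
I_k:=\int_{|x|>2\lambda_k}\big|\varphi(x-2^kw-z)-\varphi(x-z)\big|\,dx.
$$
We have both $I_k\le\lambda_k\|\nabla\varphi\|_1$ and
$$
I_k\le2\int_{|x|>\lambda_k}|\varphi(x-z)|\,dx\lesssim\min\Big(1,\frac{1+|z|}{\lambda_k}\Big).
$$
Thus $\sum_kI_k\lesssim\log(e+|z|)$.
\end{proof}

\subsection{Multilinear paraproducts}
Fix an integer $N$ with $2^N\ge8m$.

\begin{lemma}\label{para}
The function $\phi^{\otimes m}-\phi_{-1}^{\otimes m}$ is a finite sum of tensor products $\varphi^1\otimes\cdots\otimes\varphi^m$ of bumps, each of one of two types:
\begin{enumerate}
\item[(I)] one factor is $\psi$ and all the others are $\phi_{-N}$;
\item[(II)] at least two factors are annular.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi=\phi_{-N}+\alpha$ and $\phi_{-1}=\phi_{-N}+\beta$, where $\alpha$ and $\beta$ are annular, and expand both tensor powers. The terms $\phi_{-N}^{\otimes m}$ cancel. Since $\alpha-\beta=\psi$, the terms with exactly one annular factor pair off into products of type (I). All other terms are of type (II).
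\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

Let $B:=\{z\in\bbrn:|z|\le2\}$ and $K^0:=K\chi_{\{1\le|\yyy|<2\}}$. Then $K^0$ is supported in $B^m$, and $\|K^0\|_t\lesssim\|\Om\|_t$ for $1\le t\le\infty$. For $\gamma\in\bbz$ define
$$
T^\gamma_\Om(f_1,\dots,f_m)(x):=\int_{B^m}K^0(\yyy)\prod_{j=1}^mf_j(x-2^{-\gamma}y_j)\,d\yyy.
$$
This is the part of the singular integral that comes from the shell $2^{-\gamma}\le|\yyy|<2^{1-\gamma}$. The definition makes sense whether or not $\Om$ has mean zero. Set
$$
\LL^\sharp_\Om(f_1,\dots,f_m):=\sup_{a\le b}\Big|\sum_{\gamma=a}^bT^\gamma_\Om(f_1,\dots,f_m)\Big|.
$$

\subsection{Reduction}
It is enough to prove that
\begin{equation}\label{dyadic}
\big\|\LL^\sharp_\Om(f_1,\dots,f_m)\big\|_p\lesssim\|\Om\|_q\prod_{j=1}^m\|f_j\|_{p_j}
\end{equation}
whenever $\Om$ satisfies \eqref{meanzero} and each $f_j$ is integrable, continuous, and vanishes at infinity. Indeed, up to a null set, $\{|\yyy|>\epsilon\}$ is a union of consecutive shells together with part of one more shell. Let $c\lesssim\|\Om\|_q$ be the mean value of $|\Om|$. For Schwartz functions $f_j$ we get
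\begin{align*}
\LL^*_\Om(f_1,\dots,f_m)&\le\LL^\sharp_\Om(f_1,\dots,f_m)+\sup_\gamma T^\gamma_{|\Om|}(|f_1|,\dots,|f_m|)\\
&\lesssim\LL^\sharp_\Om(f_1,\dots,f_m)+\LL^\sharp_{|\Om|-c}(|f_1|,\dots,|f_m|)+c\prod_{j=1}^m\MM f_j.
\end{align*}
The first two terms are covered by \eqref{dyadic}, and the third by H\"older's inequality and the maximal theorem.

To prove \eqref{dyadic}, normalize so that $\|\Om\|_q=\|f_1\|_{p_1}=\cdots=\|f_m\|_{p_m}=1$. The functions $\phi_k*f_j$ converge uniformly to $f_j$ as $k\to\infty$, and to $0$ as $k\to-\infty$. Therefore
$$
\prod_{j=1}^mf_j(x_j)=\sum_{k\in\bbz}\Big(\prod_{j=1}^m\phi_k*f_j(x_j)-\prod_{j=1}^m\phi_{k-1}*f_j(x_j)\Big)
$$
uniformly on $(\bbrn)^m$. Insert this in $T^\gamma_\Om$, write $k=\gamma+\mu$, and apply Lemma \ref{para}. It follows that $\LL_\Om^\sharp(f_1,\dots,f_m)$ is bounded by a finite sum, with one term for each product $\varphi^1\otimes\cdots\otimes\varphi^m$, of expressions
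\begin{equation}\label{musum}
\sum_{\mu\in\bbz}\ \sup_{a\le b}\Big|\sum_{k=a}^bh^\mu_k\Big|,
\end{equation}
where
$$
h_k^\mu(x):=\int_{B^m}K^0(\yyy)\prod_{j=1}^mF_{j,k}(x-2^{\mu-k}y_j)\,d\yyy,\qquad F_{j,k}:=\varphi^j_k*f_j.
$$

Fix one such product. Our hypotheses are unchanged if the variables $y_j$ are permuted together with the $f_j$ and $p_j$. So we may assume that $\varphi^1=\psi$ for type (I), and that $\varphi^1,\varphi^2$ are annular for type (II). Put
$$
(r;r_1,\dots,r_m):=\begin{cases}(2;2,\infty,\dots,\infty)&\text{for type (I)},\\ (1;2,2,\infty,\dots,\infty)&\text{for type (II)}.\end{cases}
$$
In both cases $\frac1r=\sum_j\frac1{r_j}$, and Lemma \ref{shift} applies to each pair $(\varphi^j,r_j)$. Moreover,
$$
\bigg\|\sup_{a\le b}\Big|\sum_{k=a}^bh^\mu_k\Big|\bigg\|_p\lesssim\big\|\{h_k^\mu\}_k\big\|_{L^p(\ell^r)}.
$$
For type (II) this is the triangle inequality. For type (I) it is Lemma \ref{partialsums}: the spectrum of $h_k^\mu$ lies in the algebraic sum of the spectra of the $F_{j,k}$, and by the choice of $N$ this sum is contained in $\{\frac14 2^k\le|\xi|\le\frac94 2^k\}$.

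Since $\|\cdot\|_p^{\min(1,p)}$ is subadditive, \eqref{musum} is bounded in $L^p$, and the theorem is proved, once we find $\epsilon_0>0$ such that
\begin{equation}\label{key}
\big\|\{h_k^\mu\}_k\big\|_{L^p(\ell^r)}\lesssim2^{-\epsilon_0|\mu|},\qquad\mu\in\bbz.
\end{equation}

\subsection{Proof of \eqref{key}}
We use two propositions. The first concerns nonnegative functions only.

\begin{proposition}\label{holderprop}
Let $1<q<\infty$ and $0<p_1,\dots,p_m<\infty$ satisfy $\sum_j(\frac1{p_j}-\frac1{q'})_+\le\frac1q$, and put $\frac1p=\sum_j\frac1{p_j}$. For measurable functions $W\ge0$ on $B^m$ and $G_1,\dots,G_m\ge0$ on $\bbrn\times B$,
$$
\bigg\|\int_{B^m}W(\yyy)\prod_{j=1}^mG_j(\cdot,y_j)\,d\yyy\bigg\|_p\lesssim\|W\|_q\prod_{j=1}^m\sup_{z\in B}\|G_j(\cdot,z)\|_{p_j}.
$$
\end{proposition}

The second concerns a single function. Write $\yyy=(u,v)$ with $u=y_1$ and $v=(y_2,\dots,y_m)$. Given an annular bump $\varphi$ and $\mu\ge1$, define
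\begin{align*}
H_{\Om,\mu}f(x,v)&:=\bigg(\sum_{k\in\bbz}\Big|\int_BK^0(u,v)\,\varphi_k*f(x-2^{\mu-k}u)\,du\Big|^2\bigg)^{1/2},\\
S_{\Om,\mu}f(x)&:=\int_{B^{m-1}}H_{\Om,\mu}f(x,v)\,dv.
\end{align*}

\begin{proposition}\label{decayprop}
Let $1<p,q<\infty$. There is $\delta>0$ such that
$$
\|S_{\Om,\mu}f\|_p\lesssim2^{-\delta\mu}\|\Om\|_q\|f\|_p
$$
for all $\mu\ge1$, $\Om\in L^q(\bbs^{mn-1})$, and $f\in L^p(\bbrn)$.
\end{proposition}

Granting these for now, we prove \eqref{key}.

\medskip
\noindent{\bf Case 1: $\mu\le0$.}
For $\yyy\in B^m$ we have $|2^{\mu-k}y_j|\le2^{1-k}$. The mean value theorem and \eqref{peetre} with $t=1$ give
$$
\Big|\prod_{j=1}^mF_{j,k}(x-2^{\mu-k}y_j)-\prod_{j=1}^mF_{j,k}(x)\Big|\lesssim2^\mu\prod_{j=1}^m\MM F_{j,k}(x).
$$
By \eqref{meanzero}, $\int K^0=0$, and so $|h_k^\mu|\lesssim2^\mu\prod_j\MM F_{j,k}$. H\"older's inequality, \eqref{fs}, and Lemma \ref{shift} with $z=0$ now yield
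$$
\big\|\{h_k^\mu\}_k\big\|_{L^p(\ell^r)}\lesssim2^\mu\prod_{j=1}^m\big\|\{F_{j,k}\}_k\big\|_{L^{p_j}(\ell^{r_j})}\lesssim2^\mu.
$$

\medskip
\noindent{\bf Case 2: $\mu\ge1$.}
Put $G_j(x,z):=\|\{F_{j,k}(x-2^{\mu-k}z)\}_k\|_{\ell^{r_j}}$. By Lemma \ref{shift},
\begin{equation}\label{Gbound}
\sup_{z\in B}\|G_j(\cdot,z)\|_{p_j}\lesssim\mu,\qquad j=1,\dots,m.
\end{equation}
Let $H:=H_{\Om,\mu}f_1$, formed with $\varphi=\varphi^1$. Minkowski's inequality in $\ell^2$ gives
\begin{equation}\label{HbyG}
H(x,v)\le\int_B|K^0(u,v)|\,G_1(x,u)\,du.
\end{equation}
As the inequality \eqref{range} is strict, we can fix $0<\eta<1$ so small that it still holds for the exponents
$$
\wt p_1:=p_1,\qquad\wt p_j:=(1-\eta)p_j\quad(2\le j\le m).
$$
Put $1/\wt p:=\sum_j1/\wt p_j$, and note that $1/p=\eta/p_1+(1-\eta)/\wt p$.

In the definition of $h_k^\mu$, integrate in $u$ first. Then apply Minkowski's and H\"older's inequalities in the index $k$, and after that H\"older's inequality in $v$:
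\begin{align*}
\big\|\{h_k^\mu(x)\}_k\big\|_{\ell^r}&\le\int_{B^{m-1}}H(x,v)\prod_{j=2}^mG_j(x,y_j)\,dv\\
&\le\bigg(\int_{B^{m-1}}H(x,v)\,dv\bigg)^\eta\bigg(\int_{B^{m-1}}H(x,v)\prod_{j=2}^mG_j(x,y_j)^{\frac1{1-\eta}}\,dv\bigg)^{1-\eta}.
\end{align*}
The first integral in the last line is $S_{\Om,\mu}f_1(x)$. By \eqref{HbyG}, the second is at most
$$
V(x):=\int_{B^m}|K^0(\yyy)|\,G_1(x,y_1)\prod_{j=2}^mG_j(x,y_j)^{\frac1{1-\eta}}\,d\yyy.
$$
Proposition \ref{holderprop} with the exponents $\wt p_j$, together with \eqref{Gbound}, shows that $\|V\|_{\wt p}\lesssim\mu^{1+\frac{m-1}{1-\eta}}$. By H\"older's inequality in $x$ and Proposition \ref{decayprop},
$$
\big\|\{h_k^\mu\}_k\big\|_{L^p(\ell^r)}\le\|S_{\Om,\mu}f_1\|_{p_1}^\eta\,\|V\|_{\wt p}^{1-\eta}\lesssim2^{-\eta\delta\mu}\mu^m.
$$
This proves \eqref{key}, and with it Theorem \ref{main}. \qed

\section{Proof of Proposition \ref{holderprop}}\label{holderproof}

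Assume that $\|W\|_q=1$ and let $s:=1/q'$. By hypothesis there are numbers $t_j\ge\max(s,1/p_j)$ such that
$$
s+\sum_{j=1}^m(t_j-s)=1.
$$
Fix $x$ and put $g_j(z):=G_j(x,z)^{1/t_j}$. Since $q\sum_j(t_j-s)=1$, the integrand factors as
$$
W(\yyy)\prod_{j=1}^mG_j(x,y_j)=\Big(\prod_{j=1}^mg_j(y_j)\Big)^s\prod_{j=1}^m\big(W(\yyy)^qg_j(y_j)\big)^{t_j-s}.
$$
Apply H\"older's inequality to these $m+1$ factors, omitting any with exponent zero. In the first factor the variables separate. With $d\nu:=(1+W^q)\,d\yyy$ on $B^m$, we obtain
\begin{align*}
\int_{B^m}W(\yyy)\prod_{j=1}^mG_j(x,y_j)\,d\yyy&\le\prod_{j=1}^m\Big(\int_Bg_j(z)\,dz\Big)^s\Big(\int_{B^m}W(\yyy)^qg_j(y_j)\,d\yyy\Big)^{t_j-s}\\
&\lesssim\prod_{j=1}^m\Big(\int_{B^m}G_j(x,y_j)^{1/t_j}\,d\nu(\yyy)\Big)^{t_j}.
\end{align*}
The measure $\nu$ does not depend on $x$, and its mass is $|B|^m+1$. Because $p_jt_j\ge1$, Minkowski's inequality holds in $L^{p_jt_j}(\bbrn)$. It bounds the $L^{p_j}$ norm of the $j$th factor by
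$$
\Big(\int_{B^m}\|G_j(\cdot,y_j)\|_{p_j}^{1/t_j}\,d\nu(\yyy)\Big)^{t_j}\lesssim\sup_{z\in B}\|G_j(\cdot,z)\|_{p_j}.
$$
H\"older's inequality in $x$ finishes the proof. \qed

\section{Proof of Proposition \ref{decayprop}}\label{decayproof}

Minkowski's inequality and Lemma \ref{shift} give a bound without decay:
\begin{equation}\label{growth}
\|S_{\Om,\mu}f\|_t\lesssim\mu\,\|\Om\|_1\|f\|_t,\qquad1<t<\infty.
\end{equation}

To obtain decay on $L^2$, suppose first that $|\Om|\le1$ everywhere. Let
$$
\wt K(\xi,v):=\int_{\bbrn}K^0(u,v)e^{-2\pi iu\cdot\xi}\,du
$$
be the Fourier transform of $K^0$ in $u$ alone. We claim that
\begin{equation}\label{partialFT}
\int_{B^{m-1}}|\wt K(\xi,v)|^2\,dv\lesssim|\xi|^{-1/2},\qquad\xi\ne0.
\end{equation}
Put $d:=(m+1)n$. Expanding the square, we write the left-hand side as
$$
\int_{\bbr^d}K^0(u,v)\overline{K^0(u',v)}\,e^{-2\pi i(u-u')\cdot\xi}\,du\,du'\,dv.
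$$
Use polar coordinates in all the variables at once: $(u,u',v)=\rho\theta$ with $\theta\in\bbs^{d-1}$. The phase becomes $-2\pi\rho\,\theta\cdot\zeta$, where $\zeta:=(\xi,-\xi,0)$. Both values of $\Om$ are constant along each ray, and each of the two cutoffs restricts $\rho$ to an interval. Hence
$$
K^0(u,v)\overline{K^0(u',v)}=c(\theta)\,\rho^{-2mn}\chi_{I(\theta)}(\rho),
$$
where $I(\theta)$ is a possibly empty interval. On the support of the product we have $1\le\rho^2\le8$ and both factors have modulus at most $1$. So we may take $I(\theta)\subset[1,3]$ and $|c(\theta)|\le3^{2mn}$. The trivial bound and one integration by parts give
$$
\bigg|\int_{I(\theta)}\rho^{d-1-2mn}e^{-2\pi i\rho\,\theta\cdot\zeta}\,d\rho\bigg|\lesssim\min\big(1,|\theta\cdot\zeta|^{-1}\big)\le|\theta\cdot\zeta|^{-1/2}.
$$
The integral of $|\theta\cdot\zeta|^{-1/2}$ over $\bbs^{d-1}$ is a finite constant times $|\zeta|^{-1/2}$, which proves \eqref{partialFT}.

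Now apply the Cauchy--Schwarz inequality in $v$ and Plancherel's theorem in $x$:
$$
\|S_{\Om,\mu}f\|_2^2\lesssim\sum_{k\in\bbz}\int_{\bbrn}|\wh f(\xi)|^2\,|\wh\varphi(2^{-k}\xi)|^2\int_{B^{m-1}}|\wt K(2^{\mu-k}\xi,v)|^2\,dv\,d\xi.
$$
Since $\varphi$ is annular, $|2^{\mu-k}\xi|\sim2^\mu$ wherever $\wh\varphi(2^{-k}\xi)\neq0$, and $\sum_k|\wh\varphi(2^{-k}\xi)|^2\lesssim1$. By \eqref{partialFT} and homogeneity in $\Om$, every bounded $\Om$ therefore satisfies
\begin{equation}\label{L2}
\|S_{\Om,\mu}f\|_2\lesssim2^{-\mu/4}\|\Om\|_\infty\|f\|_2.
\end{equation}

Finally, let $\|\Om\|_q=1$, and split $\Om=\Om'+\Om''$ with $\Om':=\Om\chi_{\{|\Om|\le2^{\mu/8}\}}$. Then $\|\Om''\|_1\le2^{-(q-1)\mu/8}$ and $S_{\Om,\mu}f\le S_{\Om',\mu}f+S_{\Om'',\mu}f$. Using \eqref{L2} for $\Om'$ and \eqref{growth} for $\Om''$, we get
$$
\|S_{\Om,\mu}f\|_2\lesssim\big(2^{-\mu/8}+\mu\,2^{-(q-1)\mu/8}\big)\|f\|_2\lesssim2^{-\delta_0\mu}\|f\|_2
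$$
for some $\delta_0>0$. This settles the case $p=2$. If $p\ne2$, choose $1<t<\infty$ and $0<\vartheta<1$ with $\frac1p=\frac\vartheta2+\frac{1-\vartheta}t$. The operator $S_{\Om,\mu}$ is sublinear, so the Marcinkiewicz theorem and \eqref{growth} give
$$
\|S_{\Om,\mu}f\|_p\lesssim2^{-\vartheta\delta_0\mu}\mu^{1-\vartheta}\|f\|_p.
$$
The proposition follows with $\delta=\vartheta\delta_0/2$. \qed

\end{document}
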